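\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\N}{\mathbf N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\pd}{\operatorname{pd}}

\title[Principal level on Hilbert modular varieties]{Finite flat models of principal level on Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

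\begin{document}

\begin{abstract}
Let $X$ be the smooth integral model of a Hilbert modular variety at an unramified prime $p$, let $A$ be its universal abelian scheme, and let $\fp\mid p$ have residue field of order $q=p^f$. We solve the problem of full level structures for $X$. The closure in $A[\fp^n]^2$ of the generic scheme of bases is flat over $X$ if and only if $f=1$. Its reflexive hull is flat if and only if $f\leq3$ or $q=16$.

In particular, Hilbert modular surfaces and threefolds have canonical finite flat, Cohen--Macaulay models of principal level $p^n$. This consequence also holds when $p$ ramifies. The proof reduces both questions, by duality, to the multiplication of eigenfunctions on $A[\fp]$. We resolve the cokernel of this multiplication by a Koszul complex truncated according to base-$p$ carries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a totally real field in which the prime $p$ is unramified. Let $X/\Z_p$ be the smooth Hilbert modular scheme of a fine level prime to $p$, with universal abelian scheme $A$. Fix a prime $\fp\mid p$ of $F$ and write $\cO_F/\fp=\F_q$, $q=p^f$. Over $X[1/p]$, the $\cO_F/\fp^n$-bases of $A[\fp^n]$ form a $\mathrm{GL}_2(\cO_F/\fp^n)$-torsor, the Hilbert modular variety of principal level $\fp^n$.

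For modular curves, Drinfeld level structures extend this torsor to a finite flat cover of $X$ \cite{Drinfeld,KM}. The \emph{problem of full level structures} asks for such an extension in higher dimension, as a closed subscheme of the scheme of homomorphisms into the torsion \cite[Section~1.1]{KW}. The definition proposed by Katz and Mazur is not flat in general \cite[Appendix]{CN}, a defect that Pappas pointed out in the Hilbert modular setting \cite[p.~45]{Pappas}. This leaves open whether another definition works. A flat closed subscheme is determined by its generic fibre, so the only candidate is
\[
 Z(\fp^n)=\text{the schematic closure of the torsor of bases in }A[\fp^n]\times_XA[\fp^n].
\]
Let $U\subseteq X$ be the union of the generic fibre and the locus that is ordinary at $\fp$. Its complement has codimension two.

\begin{maintheorem}\label{thm:A}
Let $n\geq1$. The scheme $Z(\fp^n)$ is flat over $U$. It is flat over $X$ if and only if $f=1$. If $f\geq2$ and $q\neq4$, then $U$ is the largest open subscheme over which it is flat.
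\end{maintheorem}

One can still ask for a finite flat cover of $X$ that extends the level structures over $U$, without requiring it to embed in $A[\fp^n]^2$. There is again only one candidate,
\[
 Y(\fp^n)=\operatorname{Spec}_X\bigl(\cO_{Z(\fp^n)}^{\vee\vee}\bigr),
\]
where $\vee$ denotes the $\cO_X$-dual. The double dual is an algebra by Lemma~\ref{lem:duality}, and the action of $\mathrm{GL}_2(\cO_F/\fp^n)$ extends to it by functoriality.

\begin{maintheorem}\label{thm:B}
Let $n\geq1$. Then
\[
 \boxed{Y(\fp^n)\text{ is flat over }X\iff f\leq3\ \text{ or }\ q=16.}
\]
In these cases $Y(\fp^n)$ is Cohen--Macaulay and is the unique finite flat extension of $Z(\fp^n)|_U$ to $X$. In all other cases no such extension exists.
\end{maintheorem}

Define $Z(p^n)$ and $Y(p^n)$ in the same way, using $\cO_F/p^n$-bases of $A[p^n]$. When $p$ ramifies in $F$, take $X$ to be the smooth splitting model of \cite{PR,RX}.

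\begin{maincorollary}\label{cor:C}
Let $n\geq1$.
\begin{enumerate}
\item Suppose $p$ is unramified. Then $Z(p^n)$ is flat over $X$ if and only if $p$ splits completely. The scheme $Y(p^n)$ is flat over $X$ if and only if every prime above $p$ has residue degree at most three or residue field $\F_{16}$.
\item If $[F:\mathbf Q]\leq3$, then $Y(p^n)$ is finite flat over $X$ for every prime $p$.
\end{enumerate}
\end{maincorollary}

The ideal of linearly dependent pairs in $A[\fp]^2$ is dual to $\cO_{Z(\fp)}$. Under the diagonal torus of $\mathrm{GL}_2(\F_q)$, it splits into the kernels of the multiplication maps
\[
 M_\alpha\otimes M_\beta\longrightarrow M_{\alpha+\beta},
\]
where the $M_\alpha$ are the $\F_q^\times$-eigenspaces of the augmentation ideal of $A[\fp]$. Thus $Z(\fp)$ is flat when all the cokernels have projective dimension at most one, and $Y(\fp)$ is flat when they have projective dimension at most two (Proposition~\ref{prop:criterion}).

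Each cokernel has an explicit free resolution (Theorem~\ref{thm:resolution}). The carries in the base-$p$ addition of $\alpha$ and $\beta$ cut the cycle $\Z/f$ into arcs, and each arc of length at least two can raise the projective dimension by one. One such arc needs $f\geq2$, and two need $f\geq4$. For $q=16$, binary addition cannot produce the offending pattern of carries.

\subsection*{Relation to previous work}
The positive case $f=1$ of Theorem~\ref{thm:A} is due to Drinfeld and Katz--Mazur \cite{Drinfeld,KM}. Wake constructs flat full level structures on $\mu_p\times\mu_p$ \cite{Wake}. Guan extends this to the square of an Oort--Tate group and shows that no such notion exists for all products of two Oort--Tate groups, leaving open the case of truncated $p$-divisible groups \cite[Section~6]{Guan}. Kottwitz and Wake give a finite flat scheme of primitive points on any truncated $p$-divisible group \cite{KW}. We treat the $\cO_F$-linear form of their problem on full level structures.

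For Hilbert modular varieties, Pappas constructs models of levels $\Gamma_0(p)$ and $\Gamma_1(p)$ \cite{Pappas}, which in general are not finite over $X$. Diamond proves that their Stein factorizations are flat over $X$ \cite{Diamond}. Theorem~\ref{thm:B} reaches principal level, where a restriction on the residue degree appears. Frimu studies a different notion of level $\Gamma(p)$, lying over Iwahori level \cite{Frimu}.

We use Raynaud's Haar measures \cite{Raynaud} to identify an annihilator with the dual of a quotient, a standard device applied in \cite{KW} and, for subgroup schemes of Lubin--Tate groups, in \cite[Lemma~5.1 and Theorem~9.2]{Taccani}. Filtrations by carries occur in the description of polynomial functions over $\F_q$ by Bardoe and Sin \cite{BS}. The count in Lemma~\ref{lem:coordinates}(3) is the usual count of balls in a juggling pattern \cite{BEGW}.

\subsection*{Structure of the article}
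Section~\ref{sec:duality} reduces both flatness questions to eigenspace products, and Section~\ref{sec:carries} resolves their cokernels. Sections~\ref{sec:flat} and~\ref{sec:nonflat} give the upper and lower bounds on projective dimension. Section~\ref{sec:global} proves the main statements, including the ramified case of Corollary~\ref{cor:C}.

\section{Background and notation}\label{sec:background}

Put $k=\overline\F_p$ and $W=W(k)$. Schematic closures and duals of coherent sheaves commute with flat base change. We therefore work over $W$ and test flatness on completed local rings.

\subsection{The Hilbert modular scheme}\label{sec:hilbert}
Assume $p$ is unramified. The scheme $X$ classifies polarized abelian schemes with real multiplication by $\cO_F$, whose Lie algebra is locally free of rank one over $\cO_F\otimes\cO_X$, with a rigidifying level structure prime to $p$. We allow one polarization module from each strict ideal class. It is smooth \cite{Rapoport}.

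The Hodge bundle is a sum of line bundles indexed by the embeddings $\cO_F\to W$. On the special fibre, Verschiebung gives one partial Hasse invariant for each embedding. Goren and Oort prove that their divisors are smooth and meet transversally \cite{GO}. They all vanish at $E\otimes_\Z\cO_F$, for $E$ a supersingular elliptic curve.

Index the line bundles belonging to $\fp$ by $l\in\Z/f$, so that the Teichm\"uller lift of $u\in\F_q^\times$ acts on $\omega_l$ by $\chi(u)^{p^l}$ for a fixed generator $\chi$ of the character group of $\F_q^\times$. The corresponding Hasse invariants are $h_l\colon\omega_l\to\omega_{l-1}^{\otimes p}$. A point of the special fibre is \emph{ordinary} if no $h_l$ vanishes there. The identity component of $A[\fp]$ has order $q$ at ordinary points and order $q^2$ at all others.

An eigenvector of $\F_q^\times$ has \emph{weight} $\alpha\in\Z/(q-1)$ if its character is $\chi^\alpha$. Taking eigenspaces is exact, because $q-1$ is invertible.

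\subsection{Top homology}
Let $(R,\fm)$ be a Noetherian local ring and $D$ a bounded complex of finite free $R$-modules. For a prime $\fq$ put
\[
 t_\fq(D)=\sup\{j:H_j(D\otimes_R\kappa(\fq))\neq0\}.
\]
The complex $D_\fq$ is homotopy equivalent to a minimal complex, which vanishes above degree $t_\fq(D)$. In particular $t_\fq(D)\leq t_\fm(D)$.

\begin{lemma}\label{lem:acyclic}
Suppose $R$ is regular, $D$ lies in degrees $\geq0$, and $t_\fq(D)\leq\operatorname{ht}\fq$ for every prime $\fq$. Then $D$ resolves $H_0(D)$, and $\pd H_0(D)=t_\fm(D)$.
\end{lemma}

\begin{proof}
Suppose $\bigoplus_{j>0}H_j(D)\neq0$, and let $\fq$ be minimal in its support. The minimal complex equivalent to $D_\fq$ has length at most $\operatorname{depth}R_\fq$, and its homology in positive degrees has finite length. That homology vanishes by the acyclicity lemma of Peskine and Szpiro \cite[Lemme~I.1.8]{PS}, a contradiction. Hence $D\otimes R/\fm$ computes $\operatorname{Tor}(H_0(D),R/\fm)$.
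\end{proof}

\section{Duality and products of eigenfunctions}\label{sec:duality}

\begin{lemma}\label{lem:duality}
Let $S$ be a regular scheme flat over $\Z_p$, let $B$ be the algebra of a finite locally free commutative group scheme over $S$, and let $\varepsilon\in B[1/p]$ be an idempotent. Put $K=B\cap\varepsilon B[1/p]$. Then $K\simeq(\varepsilon B)^\vee$ locally on $S$, and
\[
 (\varepsilon B)^{\vee\vee}=\{y\in\varepsilon B[1/p]:yK\subseteq K\}.
\]
Thus $(\varepsilon B)^{\vee\vee}$ is an algebra, locally free if and only if $K$ is. Moreover, $\varepsilon B$ is locally free if and only if $B/K$ is.
\end{lemma}

\begin{proof}
Locally there is a Haar measure $\lambda\colon B\to\cO_S$, and the pairing $\lambda(bb')$ on $B$ is perfect \cite{Raynaud}, \cite[Section~2]{KW}. It identifies the dual of a lattice $\Lambda\subseteq\varepsilon B[1/p]$ with the set of $y\in\varepsilon B[1/p]$ such that $\lambda(y\Lambda)\subseteq\cO_S$.

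For $\Lambda=\varepsilon B$ the condition is $\lambda(yB)\subseteq\cO_S$, that is, $y\in B$. So $(\varepsilon B)^\vee=K$, and $K$ is reflexive. For $\Lambda=K$, an ideal of $B$, the condition is $yK\subseteq B$, or equivalently $yK\subseteq K$.

Finally, $B/K\simeq(1-\varepsilon)B$. If $\varepsilon B$ is locally free, dualizing $B\to\varepsilon B$ shows that $K$ is locally a direct summand of $B$. The converse follows by exchanging $\varepsilon$ and $1-\varepsilon$.
\end{proof}

For the rest of this section, $R$ is a complete regular local ring, flat over $W$, with residue field $k$, and $G$ is a finite free $\F_q$-vector space scheme of order $q^2$ over $R$. Let $Z\subseteq G^2$ be the closure of the generic scheme of bases, and let $Y=\operatorname{Spec}(\cO_Z^{\vee\vee})$. Decompose the augmentation ideal of $\cO(G)$ by weight,
\[
 I=\bigoplus_{\alpha\in\Z/(q-1)}M_\alpha,\qquad\text{and put}\qquad Q_{\alpha,\beta}=M_{\alpha+\beta}/M_\alpha M_\beta.
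\]
Each $M_\alpha$ is free over $R$.

\begin{proposition}\label{prop:criterion}
The scheme $Z$ is flat over $R$ if and only if $\pd Q_{\alpha,\beta}\leq1$ for all $\alpha,\beta$. The scheme $Y$ is flat over $R$ if and only if $\pd Q_{\alpha,\beta}\leq2$ for all $\alpha,\beta$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:duality} to $B=\cO(G)\otimes\cO(G)$ and the idempotent of the bases. In the generic fibre, the dependent pairs are the images of the maps
\[
 G\longrightarrow G^2,\qquad g\longmapsto(ag,bg),\qquad(a:b)\in\mathbf P^1(\F_q).
\]
Since $\cO(G)$ has no $p$-torsion, $K$ consists of the functions whose pullbacks along all these maps vanish.

Vanishing on the two axes means that $K\subseteq I\otimes I$. The ideal $K$ is stable under $\F_q^\times\times\F_q^\times$, so it is the sum of its intersections $K_{\alpha,\beta}$ with the $M_\alpha\otimes M_\beta$. On $M_\alpha\otimes M_\beta$, pullback along $g\mapsto(g,bg)$ with $b\neq0$ is $\chi(b)^\beta$ times multiplication. We obtain exact sequences
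\[
 0\longrightarrow K_{\alpha,\beta}\longrightarrow M_\alpha\otimes M_\beta\longrightarrow M_{\alpha+\beta}\longrightarrow Q_{\alpha,\beta}\longrightarrow0
\]
and an isomorphism $B/K\simeq R\oplus I\oplus I\oplus\bigoplus_{\alpha,\beta}M_\alpha M_\beta$. Now $M_\alpha M_\beta$ is free exactly when $\pd Q_{\alpha,\beta}\leq1$, and $K_{\alpha,\beta}$ is free exactly when $\pd Q_{\alpha,\beta}\leq2$.
\end{proof}

\begin{lemma}\label{lem:ordinary}
If the identity component $G^0$ has order at most $q$, then $Z$ is flat over $R$.
\end{lemma}

\begin{proof}
The group $\F_q^\times$ permutes the other components freely. Let $G'$ be a union of orbit representatives. Then $M_\alpha=M_\alpha^0\oplus\cO(G')$, where $M^0_\alpha$ is the eigenspace for $G^0$, and multiplication is componentwise. The generic fibre of $G^0$ is an $\F_q$-vector space of dimension at most one, so $M^0_\alpha$ is free of rank at most one. Hence $M^0_\alpha M^0_\beta$ is cyclic and torsion free, and $M_\alpha M_\beta=M^0_\alpha M^0_\beta\oplus\cO(G')$ is free.
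\end{proof}

\section{Carries and a resolution of the product cokernel}\label{sec:carries}

In Sections~\ref{sec:carries}--\ref{sec:nonflat}, $p$ is unramified, $x$ is a non-ordinary closed point of the special fibre, $(R,\fm)$ is the completed local ring of $X$ at $x$, and $G=A[\fp]_R$. We write $h_l\in R$ for a lift of a local equation of the $l$th Hasse divisor. Indices lie in $\Z/f$.

\subsection{Equations for the torsion}
The group $A[\fp^\infty]_R$ is a formal group of dimension $f$, and $G$ is its $p$-torsion.

\begin{lemma}\label{lem:coordinates}
There is a presentation $\cO(G)=R[[T_0,\ldots,T_{f-1}]]/(r_0,\ldots,r_{f-1})$ by a regular sequence, with $T_l\in I$ and with $T_l$ and $r_l$ of weight $p^l$, having the following properties.
\begin{enumerate}
\item Up to units, the linear part of $r_l$ is $pT_l$. Modulo $p$, it has no terms of degree less than $p$, and its part of degree $p$ is $h_lT_{l-1}^p$.
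\item There are integers $n_j\geq1$ with $\sum_jn_j=2f$, such that $j\mapsto j+n_j$ permutes $\Z/f$ and
$r_{j+n_j}\equiv T_j^{p^{n_j}}\pmod\fm$.
\item For each $i$, there are exactly two pairs $(j,s)$ with $1\leq s\leq n_j$ and $j+s=i$ in $\Z/f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\cO(G_k)$ has the form $k[y_1,\ldots,y_f]/(y_j^{p^{m_j}})$ \cite[Theorem~14.4]{Waterhouse}. Its elements killed by the $p^s$th power map form an $\F_q^\times$-stable subspace, whose image in the cotangent space is spanned by the $y_j$ with $m_j\leq s$. The cotangent space has the distinct weights $p^j$. Lift each of its eigenlines to an eigenvector $T_j$ satisfying $T_j^{p^{n_j}}=0$ with $n_j$ minimal. The $n_j$ are then the $m_j$ in some order, so comparison of dimensions gives $\cO(G_k)=k[T]/(T_j^{p^{n_j}})$ and $\sum n_j=2f$. Lift the $T_j$ to eigencoordinates on the formal group over $R$.

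The ideal of $G$ is minimally generated by the regular sequence $[p]^*T_l$, of weights $p^l$. Its reduction modulo $\fm$ is also minimally generated by the $T_j^{p^{n_j}}$, of weights $p^{j+n_j}$. Hence $j\mapsto j+n_j$ is a permutation. Lift these powers to eigenvectors $r_l$ in the ideal. They generate it by Nakayama's lemma and form a regular sequence. This proves (2).

The series $[p]^*T_l$ satisfy (1), since $[p]$ is the composite of Frobenius and Verschiebung modulo $p$. Write $r_l=\sum_{l'}u_{ll'}[p]^*T_{l'}$ with $u_{ll'}$ of weight $p^l-p^{l'}$. The matrix $(u_{ll'})$ is invertible, and its constant term is diagonal for reasons of weight. So the $r_l$ satisfy (1) as well.

Let $N_i$ be the number of pairs in (3). Exactly one pair counted by $N_{i+1}$ has $s=1$, and exactly one pair counted by $N_i$ has $s=n_j$. The remaining pairs correspond under $s\mapsto s-1$. Thus all the $N_i$ are equal, and their sum is $2f$.
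\end{proof}

\subsection{Carry vectors}
Let $e_l$ be the standard basis of $\Z^f$, and put $v_l=pe_{l-1}-e_l$. The $v_l$ are linearly independent, since their determinant is $\pm(q-1)$. The weight of $m\in\N^f$ is the weight $\sum m_lp^l$ of $T^m$. For each weight $\psi$, let $d(\psi)$ be the unique \emph{nonzero} vector in $\{0,\ldots,p-1\}^f$ of that weight.

Every nonzero $m\in\N^f$ of weight $\psi$ has a unique expression
\[
 m=d(\psi)+\sum_lc_l(m)v_l,\qquad c(m)\in\N^f.
\]
Indeed, if $m_{l-1}\geq p$, then subtracting $v_l$ preserves the weight, lowers the total degree and leaves a nonzero vector in $\N^f$. We call $c(m)$ the \emph{carry vector}, and compare vectors coordinatewise. For example, $d(p^l)=e_l$ and
\begin{equation}\label{eq:purepower}
 c(p^ne_j)=\sum_{s=1}^np^{n-s}e_{j+s}.
\end{equation}

Fix weights $\alpha,\beta$, and put
\[
 d=d(\alpha+\beta),\qquad\gamma=c\bigl(d(\alpha)+d(\beta)\bigr),\qquad\Gamma=\{l:\gamma_l\neq0\}.
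\]
In coordinates,
\begin{equation}\label{eq:digits}
 d_l(\alpha)+d_l(\beta)=d_l+p\gamma_{l+1}-\gamma_l.
\end{equation}

\begin{lemma}\label{lem:products}
One has $\gamma\in\{0,1\}^f$. A nonconstant monomial $T^m$ of weight $\alpha+\beta$ is a product of nonconstant monomials of weights $\alpha$ and $\beta$ if and only if $c(m)\geq\gamma$.
\end{lemma}

\begin{proof}
Suppose the largest coordinate $\gamma_{l+1}$ is at least $2$. The left side of \eqref{eq:digits} is at most $2p-2$, which forces $\gamma_{l+1}=\gamma_l=2$ and $d_l=0$. Continuing around the cycle gives $d=0$, a contradiction.

If $m=m'+m''$ with $m',m''$ nonzero of weights $\alpha,\beta$, then $c(m)=c(m')+c(m'')+\gamma\geq\gamma$. Conversely, suppose $c(m)\geq\gamma$. Then $m=w+\sum a_lv_l$ with $a\in\N^f$, where $w=d(\alpha)+d(\beta)$ is the exponent of a product of the required kind. We argue by induction on $\sum a_l$, for all such exponents $w$.

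If $a\neq0$, some $l$ has both $a_l>0$ and $w_l>0$. Otherwise $a_l>0$ would give $0\leq m_l=pa_{l+1}-a_l$, hence $a_{l+1}>0$; all the $a_l$ would be positive and $w$ would vanish. For such an $l$, replace one occurrence of $T_l$ in one factor by $T_{l-1}^p$. This preserves both weights, changes $w$ to $w+v_l$, and lowers $a_l$ by one.
\end{proof}

\subsection{The truncated Koszul complex}
The Koszul complex of $(r_l)$ resolves $\cO(G)$. Write $\theta_l$ for its generators, with $\partial\theta_l=r_l$. It consists of possibly infinite $R$-linear combinations of the elements $T^m\theta_L$, for $m\in\N^f$ and $L\subseteq\Z/f$. Give such an element the \emph{content} $m+1_L$, where $1_L=\sum_{l\in L}e_l$. Its weight and carry vector are those of its content.

The elements of nonzero content and weight $\alpha+\beta$ span a resolution of $M_{\alpha+\beta}$. A term of the differential replaces $\theta_l$ by a monomial $T^{m'}$ of $r_l$. Since $m'=e_l+\sum c_j(m')v_j$, this adds $c(m')$ to the carry vector. The elements with carry vector $\geq\gamma$ therefore span a subcomplex. Let
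\[
 C=C_{\alpha,\beta}
\]
be the quotient. Its basis consists of the elements with $c_i=0$ for some $i\in\Gamma$. This basis is finite, because $c_l\leq d_l+pc_{l+1}$ for every $l$. By Lemma~\ref{lem:products}, and because submodules of the finite $R$-module $\cO(G)$ are closed,
\[
 H_0(C)=Q_{\alpha,\beta}.
\]

For nonempty $J\subseteq\Gamma$, let $C_J$ be the quotient of $C$ with basis the elements satisfying $c_i=0$ for all $i\in J$. The alternating sums of the projections give a sequence
\[
 0\longrightarrow C\longrightarrow\bigoplus_{|J|=1}C_J\longrightarrow\bigoplus_{|J|=2}C_J\longrightarrow\cdots.
\]
It is split exact in each degree: a basis element contributes the augmented cochain complex of the simplex on $\{i\in\Gamma:c_i=0\}$. For each residue field $\kappa$ of $R$ we obtain a spectral sequence
\begin{equation}\label{eq:ss}
 E_1=\bigoplus_{|J|=s+1}H_t(C_J\otimes\kappa)\ \Longrightarrow\ H_{t-s}(C\otimes\kappa).
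\end{equation}

The set $J$ cuts $\Z/f$ into $|J|$ \emph{arcs} $\{i,i+1,\ldots,i+\ell-1\}$, each starting at an element $i\in J$ and containing no other element of $J$. For a prime $\fq\ni p$, let $b_J(\fq)$ be the number of arcs containing a non-initial index $l$ with $h_l\in\fq$. Such an arc has length at least two.

\begin{proposition}\label{prop:arcs}
If $p\notin\fq$, then $t_\fq(C_J)\leq0$. If $p\in\fq$, then $t_\fq(C_J)\leq|J|+b_J(\fq)$.
\end{proposition}

\begin{proof}
\emph{Step 1: factor the complex over the arcs.} On the arc starting at $i$, give $T_{i+s}$ and $\theta_{i+s}$ the degree $p^s$. The $v_l$ with $l\notin J$ span the lattice of vectors having degree zero on every arc. Hence an element belongs to the basis of $C_J$ exactly when its content has the same degree as $d$ on every arc.

Let $r^J_l$ be the sum of the terms of $r_l$ whose carry vector vanishes on $J$. By the same observation, applied to $e_l$, it is a homogeneous polynomial of degree $\deg T_l$ in the variables of the arc containing $l$. Therefore
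\begin{equation}\label{eq:tensor}
 C_J=\bigotimes_{\text{arcs }a}D_a,
\end{equation}
where $D_a$ is one graded piece of the Koszul complex of $(r^J_l)_{l\in a}$ over $R[T_l:l\in a]$. If $a$ has length $\ell$ and these polynomials generate an ideal of height at least $g$ over $\kappa(\fq)$, then $t_\fq(D_a)\leq\ell-g$.

\smallskip\noindent\emph{Step 2: triangular equations.} For reasons of degree, $r^J_l$ is a multiple of $T_l$ plus a polynomial in the earlier variables of the arc. The coefficient of $T_l$ is $p$ times a unit. Thus $t_\fq(D_a)\leq0$ when $p\notin\fq$.

Suppose $p\in\fq$, and $h_l\notin\fq$ for every non-initial $l\in a$. For such $l$, Lemma~\ref{lem:coordinates}(1) shows that over $\kappa(\fq)$ the polynomial $r^J_l$ is a nonzero multiple of $T_{l-1}^p$, modulo the variables preceding $T_{l-1}$. These $\ell-1$ polynomials vanish only where the first $\ell-1$ variables do. Hence $t_\fq(D_a)\leq1$.

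\smallskip\noindent\emph{Step 3: the closed point.} Modulo $\fm$ we have $r_l=T_j^{p^{n_j}}$ with $j+n_j=l$. By \eqref{eq:purepower}, this monomial survives in $r^J_l$ unless one of $j+1,\ldots,j+n_j$ lies in $J$. In that case the last one to do so is the initial point $i$ of the arc containing $l$. By Lemma~\ref{lem:coordinates}(3), at most two of the $r^J_l$ with $l\in a$ vanish modulo $\fm$. The others are powers of distinct variables. Thus $t_\fq(D_a)\leq t_\fm(D_a)\leq2$ for every $\fq$.

Adding these bounds over the arcs in \eqref{eq:tensor} proves the proposition.
\end{proof}

\begin{theorem}\label{thm:resolution}
The complex $C_{\alpha,\beta}$ is a free resolution of $Q_{\alpha,\beta}$, and
\[
 \boxed{\pd Q_{\alpha,\beta}=t_\fm(C_{\alpha,\beta})\leq1+\lfloor f/2\rfloor.}
\]
\end{theorem}

\begin{proof}
By \eqref{eq:ss} and Proposition~\ref{prop:arcs}, $t_\fq(C)\leq0$ if $p\notin\fq$, and otherwise
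\[
 t_\fq(C)\leq1+\max_Jb_J(\fq)\leq1+\#\{l:h_l\in\fq\}.
\]
The last number is at most $\operatorname{ht}\fq$, because $p$ and the $h_l$ lying in $\fm$ are part of a regular system of parameters (Section~\ref{sec:hilbert}). Lemma~\ref{lem:acyclic} applies. Finally, at most $\lfloor f/2\rfloor$ arcs have length at least two.
\end{proof}

\begin{remark}[Example: an inert prime in a real quadratic field]\label{rem:example}
Let $f=2$, let $p$ be odd, and take $d(\alpha)=(p-1)e_1$ and $d(\beta)=2e_1$. Then $d=e_0+e_1$ and $\Gamma=\{0\}$. There is one arc, with $\deg T_0=1$ and $\deg T_1=p$. Up to units its equations are $pT_0$ and $pT_1+h_1T_0^p$, for a suitable lift $h_1$. The monomials of degree $p+1$ are $T_0T_1$ and $T_0^{p+1}$, so
\[
 Q_{\alpha,\beta}\simeq R/(p)\oplus R/(p,h_1).
\]
Where $h_1$ vanishes, this has projective dimension two. It obstructs the flatness of $Z$ but not that of $Y$.
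\end{remark}

\section{Flatness in small residue degree}\label{sec:flat}

\begin{proposition}\label{prop:flat}
If $f=1$, then $Z$ is flat over $R$. If $f\leq3$ or $q=16$, then $Y$ is flat over $R$.
\end{proposition}

\begin{proof}
For $f\leq3$, combine Proposition~\ref{prop:criterion} with Theorem~\ref{thm:resolution}.

Let $p=2$ and $f=4$. We must show that $H_3(C\otimes k)=0$. A term of \eqref{eq:ss} in total degree three needs $b_J(\fm)=2$. It is therefore $H_4(C_J\otimes k)$ with $J=\{0,2\}$ or $J=\{1,3\}$. Suppose one of these terms is nonzero.

Put $\theta=\theta_0\theta_1\theta_2\theta_3$. It has degree $3$ on each of the two arcs, whereas the binary vector $d$ has degree at most $3$ on each. Hence $d=(1,1,1,1)$, and the degree-four part of $C_J$ is spanned by $\theta$. Equation~\eqref{eq:digits} now gives $1+2\gamma_{l+1}-\gamma_l\leq2$, so $\gamma_{l+1}=1$ implies $\gamma_l=1$. Since $\Gamma$ is nonempty, it is all of $\Z/4$.

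The first differential of \eqref{eq:ss} then sends $\theta\in C_{\{0,2\}}$ to an element with component $\pm\theta$ in $C_{\{0,1,2\}}$. It sends $\theta\in C_{\{1,3\}}$ to an element with component $\pm\theta$ in $C_{\{1,2,3\}}$. Neither source maps to the other's target, and there are no boundaries in degree four. So the differential is injective in total degree three.
\end{proof}

\section{Obstructions to flatness}\label{sec:nonflat}

\begin{proposition}\label{prop:Znonflat}
If $f\geq2$ and $q\neq4$, then $Z$ is not flat over $R$.
\end{proposition}

\begin{proof}
Since $x$ is not ordinary, we may choose $i$ with $h_{i+1}\in\fm$. Take
\[
 d(\alpha)=(p-1)e_{i-1},\qquad d(\beta)=e_{i-1}+e_{i+1}.
\]
The second vector has entries at most $p-1$, because $f\geq3$ or $p\geq3$. Their sum is $e_i+e_{i+1}+v_i$, so $d=e_i+e_{i+1}$ and $\Gamma=\{i\}$. The element $\theta_i\theta_{i+1}$ has carry vector zero and belongs to the basis of $C$.

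Modulo $\fm$, both $r_i$ and $r_{i+1}$ are pure powers, and the exponent of $r_{i+1}$ is at least $p^2$ by Lemma~\ref{lem:coordinates}(1). By \eqref{eq:purepower}, both have $c_i>0$. Thus $\theta_i\theta_{i+1}$ is a cycle in $C\otimes k$. It is not a boundary, since boundaries involve only elements $T^m\theta_L$ with $m\neq0$. Hence $\pd Q_{\alpha,\beta}\geq2$.
\end{proof}

Assume now that every $h_l$ vanishes at $x$. Then each $n_j$ is at least $2$, and therefore equal to $2$, so that
\[
 r_l\equiv T_{l-2}^{p^2}\pmod\fm.
\]
Put $V=\Gamma\cup(\Gamma+1)$. Let $\Delta$ be the simplicial complex of subsets of $V$ that contain no pair $\{i,i+1\}$ with $i\in\Gamma$.

\begin{lemma}\label{lem:simplicial}
If $d=1_V$, then $\widetilde H_{j-2}(\Delta;k)$ is a direct summand of $H_j(C\otimes k)$.
\end{lemma}

\begin{proof}
Grade $C\otimes k$ by $\Z^f$, giving $T_l$ the degree $e_l$ and $\theta_l$ the degree $p^2e_{l-2}$. Before truncation, the part of the Koszul complex in degree $\sum_{l\in V}p^2e_{l-2}$ has basis
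\[
 \Bigl(\prod_{l\in V\smallsetminus L}T_{l-2}^{p^2}\Bigr)\theta_L,\qquad L\subseteq V.
\]
These elements have weight $\alpha+\beta$. They form the augmented chain complex of the simplex on $V$, with $L$ placed in degree $|L|$, and this complex is exact.

By \eqref{eq:purepower}, the element indexed by $L$ has carry vector $\sum_{l\in V\smallsetminus L}(e_l+pe_{l-1})$. For $i\in\Gamma$, its $i$th coordinate is positive exactly when $\{i,i+1\}\not\subseteq L$. So truncation divides by the chain complex of $\Delta$, and the long exact sequence gives the result.
\end{proof}

\begin{proposition}\label{prop:Ynonflat}
Suppose every $h_l$ vanishes at $x$. If $f\geq2$, then $Z$ is not flat over $R$. If $f\geq4$ and $q\neq16$, then $Y$ is not flat over $R$.
\end{proposition}

\begin{proof}
For $p=2$, the choice $d(\alpha)=d(\beta)=(1,\ldots,1)$ gives $\Gamma=V=\Z/f$ and $d=1_V$. When $q=4$, the complex $\Delta$ consists of two points, so $\pd Q_{\alpha,\beta}\geq2$. Together with Proposition~\ref{prop:Znonflat}, this proves the first assertion. When $q=32$, the complex $\Delta$ is a pentagon, so $\pd Q_{\alpha,\beta}\geq3$.

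It remains to treat odd $p$ with $f\geq4$, and $p=2$ with $f\geq6$. Put $j=2$ in the first case and $j=3$ in the second, and take
\[
 d(\alpha)=(p-1)(e_{-1}+e_{j-1}),\qquad d(\beta)=e_{-1}+e_1+e_{j-1}+e_{j+1}.
\]
The entries of $d(\beta)$ are at most $2$ in the first case and at most $1$ in the second, so both are digit vectors. Their sum is $1_{\{0,1,j,j+1\}}+v_0+v_j$. Thus $\Gamma=\{0,j\}$ and $d=1_V$. The pairs $\{0,1\}$ and $\{j,j+1\}$ are disjoint, so $\Delta$ is the boundary of a square. Lemma~\ref{lem:simplicial} and Theorem~\ref{thm:resolution} give $\pd Q_{\alpha,\beta}\geq3$, and Proposition~\ref{prop:criterion} concludes the proof.
\end{proof}

\section{Higher level and ramified primes}\label{sec:global}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Multiplication by the $(n-1)$st power of a uniformizer of $\cO_{F,\fp}$ gives a finite faithfully flat map $A[\fp^n]^2\to A[\fp]^2$ of constant degree $r$. In the generic fibre, a pair is a basis exactly when its image is one. Over a local ring of $X$, the algebra of $A[\fp]^2$ is semilocal, so the algebra of $A[\fp^n]^2$ is free over it. Hence, as modules over that local ring,
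\begin{equation}\label{eq:level}
 \cO_{Z(\fp^n)}\simeq\cO_{Z(\fp)}^{\oplus r}.
\end{equation}
Both flatness questions are therefore independent of $n$.

For $n=1$, Lemma~\ref{lem:ordinary} treats the ordinary points, and Propositions~\ref{prop:flat}, \ref{prop:Znonflat} and~\ref{prop:Ynonflat} treat the others. Points at which every $h_l$ vanishes exist by Section~\ref{sec:hilbert}.

A finite flat scheme over the regular scheme $X$ is Cohen--Macaulay. Its algebra is reflexive, and so is the direct image of its restriction to $U$, since $X\smallsetminus U$ has codimension two. Any finite flat extension of $Z(\fp^n)|_U$ is therefore $Y(\fp^n)$.
\end{proof}

At primes of residue degree one, flatness of the hull needs no hypothesis on the Lie algebra.

\begin{proposition}\label{prop:orderp2}
Let $R$ be as in Section~\ref{sec:duality}, and let $G$ be any finite free commutative group scheme over $R$ of order $p^2$ and killed by $p$. Then $Y$ is flat over $R$.
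\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ordinary}, we may assume that $G$ is connected. Then $\cO(G)$ is a complete intersection in $s\leq2$ variables, which may be chosen in $I$ and of weight one. Represent weights by $1,\ldots,p-1$. The module $M_\alpha$ is spanned by the monomials of degrees $\alpha,\ \alpha+p-1,\ \ldots$.

If $\alpha+\beta\leq p-1$, then $Q_{\alpha,\beta}=0$. Otherwise put $\psi=\alpha+\beta-(p-1)$, so that $Q_{\alpha,\beta}=I^\psi/I^{\psi+1}$. The surjection $\operatorname{Sym}^\psi(I/I^2)\to I^\psi/I^{\psi+1}$ is an isomorphism. Indeed, iterated comultiplication gives a map in the other direction, and the composite on $\operatorname{Sym}^\psi(I/I^2)$ is multiplication by the unit $\psi!$.

Thus $Q_{\alpha,\beta}$ is a graded piece of the quotient of a polynomial ring over $R$ by at most two linear forms. This polynomial ring is factorial. The relations between two nonzero forms are therefore freely generated by the Koszul relation divided by their greatest common divisor. The quotient has a graded free resolution of length at most two, and Proposition~\ref{prop:criterion} applies.
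\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Write $p^n\cO_F=\prod\fp^{n_\fp}$. The algebra of $Z(p^n)$ is the quotient of $\bigotimes_\fp\cO_{Z(\fp^{n_\fp})}$ by its $p$-power torsion. If every factor is flat, so is $Z(p^n)$.

Each factor is torsion free over the regular scheme $X$, hence locally free outside codimension two. If every $Y(\fp^{n_\fp})$ is flat, their fibre product over $X$ is finite flat and agrees with $Z(p^n)$ outside codimension two. It is then $Y(p^n)$. This proves sufficiency in (1), and proves (2) for unramified $p$.

For necessity, fix $\fp$. By transversality, there is a closed point at which the Hasse invariants belonging to $\fp$ all vanish and the others do not. There the factors at the other primes are free, so $\cO_{Z(p^n)}$ is a direct sum of copies of $\cO_{Z(\fp^n)}$. Proposition~\ref{prop:Ynonflat} and \eqref{eq:level} give the remaining assertions of (1).

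Finally, suppose $p$ ramifies and $[F:\mathbf Q]\leq3$. Every prime above $p$ then has residue degree one. The splitting model is smooth over the ring of integers of a $p$-adic field \cite{RX}, hence regular. Proposition~\ref{prop:orderp2} shows that each $Y(\fp)$ is flat. The proof of \eqref{eq:level} applies unchanged, so each $Y(\fp^{n_\fp})$ is flat, and hence so is $Y(p^n)$.
\end{proof}

\begin{remark}
The negative part of Theorem~\ref{thm:B} concerns extensions of the level structures over $U$. It does not exclude finite flat models that already differ from $Z(\fp^n)$ over the ordinary locus, and we make no assertion about the normalization. Ramified primes of residue degree greater than one are not treated here.
\end{remark}

\end{document}
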